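\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fw}{\mathfrak{F}}
\newcommand{\bw}{\mathfrak{B}}

\begin{document}
\title{From Random Erasures to Random Errors in Quantum Codes: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
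Many quantum codes can be analyzed under erasures but not under errors, and for general approximate codes it has been unclear what good performance against random erasures implies about random errors. This paper proves that a code of length $n$ and dimension $K$ with infidelity $\epsilon$ under erasures of rate $p$ has infidelity at most $3K^{1/4}\sqrt{\epsilon}\exp(Cnq^2/p^2)$ under any independent noise of strength $q\le cp$. Codes of bounded dimension with vanishing erasure infidelity therefore correct on the order of $\sqrt n$ random errors, however slowly that infidelity vanishes. A construction shows that this is optimal up to a factor $\sqrt{\ln n}$. It follows that an erasure guarantee forces a positive error threshold for all codes exactly when it is exponentially strong, and that some codes have erasure threshold $1/2$ and error threshold zero.
\end{abstract}

\section{Introduction}
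Erasures are the most tractable noise in quantum error correction, because a set of qudits can be restored precisely when it reveals nothing about the encoded state. Much of what is known about holographic codes \cite{adh}, covariant codes \cite{faist}, codes in spin chains \cite{bcsb} and codes from shallow random circuits \cite{gullans} is accordingly stated for erasures or for noise at known locations. Area theorems are available in this setting \cite{mgp}, and erasure thresholds are used to estimate error thresholds \cite{aitchison}. Since physical noise usually does not announce its location, it is important to know how much of an erasure guarantee carries over to errors.

For exact correction in the worst case the answer is classical: correcting $2t$ erasures is equivalent to correcting $t$ errors \cite{kl,gbp}. This equivalence breaks down for approximate codes \cite{cgs}, and it says little about random noise, which is often correctable far beyond the minimum distance. Results on random noise have relied on the structure of the code. Sparse stabilizer codes can be treated by counting clusters \cite{kp}. For classical binary linear codes, reliability on the erasure channel implies reliability on a binary symmetric channel \cite{hss}, and a sharp comparison in terms of the Bhattacharyya parameter has recently appeared \cite{bhat}.

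Without such structure, the natural arguments are weak. Expanding the noise in Pauli operators and bounding each term costs a factor exponential in the number of errors, so an erasure infidelity $\epsilon$ covers only about $\ln(1/\epsilon)$ errors. One might instead try to simulate the environment of the noise from a random subset of the qudits, as Duc, Dziembowski and Faust \cite{ddf} do for classical noisy leakage. Their simulation needs the leaked distributions to share a common component, whereas weak dephasing leaks distinct pure states, which share none. To our knowledge, it has not been determined how many random errors an arbitrary code must correct if it corrects random erasures, or when an erasure threshold forces an error threshold.

This paper answers the second question exactly, and the first up to a logarithmic factor for codes of dimension at most $1/\epsilon$. With $L=\ln(1/\epsilon)$, every such code corrects on the order of $\sqrt{nL}$ random errors, and some fail at the order of $\sqrt{nL\ln(n/L)}$. The positive result estimates each observable of the environment without bias from a random subset of the qudits. Such estimators come from the classical simulation of quantum query algorithms \cite{aa,bggs}, and writing one quantity as a product of contractions in several ways is also used in \cite{gstw}. The main obstacle here is that the errors do not commute. We overcome it by interpolating between two operator orderings, in the spirit of Pisier's interpolation between row and column norms \cite{pisier}. The resulting loss per qudit is quadratic in the noise strength, a scale also found in the approximate degradability of low-noise channels \cite{lls}. The negative result uses the ability of joint measurements to exclude nonorthogonal product states with certainty, familiar from \cite{pbr}.

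Section~\ref{sec:form} formulates the problem. Section~\ref{sec:est} introduces the estimator, and Section~\ref{sec:moment} bounds its second moment to obtain the comparison in Theorem~\ref{thm:main}. Section~\ref{sec:conv} constructs nearly matching codes and combines the two directions in Theorem~\ref{thm:law}. Section~\ref{sec:concl} concludes, and the longer proofs are in the Appendix.

\emph{Notational conventions}: $\norm{\cdot}$ is the Euclidean norm of a vector or tensor and the operator norm of an operator, while $\norm{\cdot}_1$ and $\norm{\cdot}_\diamond$ are the trace and diamond norms. The fidelity of two states is $f(\rho,\rho')=\norm{\sqrt\rho\sqrt{\rho'}}_1$, and $1-f\le\frac12\norm{\rho-\rho'}_1$. The Bures metric $b=\sqrt{2-2f}$ is the least distance between purifications. Subscripts on states denote marginals. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on the qudit dimension $d$, while $c_p$ and $C_p$ depend only on $p$. Their values may change between occurrences.

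\section{Problem Formulation and Basic Reductions}
\label{sec:form}

\subsection{Codes and Noise}
\begin{definition}
A \emph{code} of length $n$ and dimension $K$ is an isometry $V:\C^K\to A=(\C^d)^{\otimes n}$, with encoding channel $\cV(\rho)=V\rho V^\dagger$. Its \emph{infidelity} under a channel $\cN$ on $A$ is
\begin{equation}
\epsilon(\cN)=1-\max_{\mathcal R}\min_{\varphi}
f\big((\id\otimes\mathcal R\cN\cV)(\varphi),\varphi\big),
\end{equation}
where $\mathcal R$ ranges over recovery channels and $\varphi$ over pure states on $R\otimes\C^K$, the reference $R$ having dimension $K$.
\end{definition}

Following $\cN$ by another channel cannot decrease the infidelity. We call $\cN=\cN_1\otimes\dots\otimes\cN_n$ \emph{noise of strength $q$} if $\norm{\cN_i-\id}_\diamond\le q$ for all $i$.

\begin{example}
The \emph{erasure channel} $\cE_p$, $0<p<1$, replaces the qudits in a random set $S$ by flags. Each index belongs to $S$ independently with probability $p$.
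\end{example}

\begin{example}
Let $\G=\mathbb Z_d^2$ and let $P_a$, $a\in\G$, be the generalized Pauli operators, which are unitary and commute up to phases, with $P_0=I$. A \emph{Pauli channel} $\cP$ applies $P_a$ with probability $\psi(a)^2$ to each qudit independently, where $\psi$ is a nonnegative unit vector. Its \emph{error probability} is $1-\psi(0)^2$. For qubits, \emph{dephasing} $\cZ_q$ applies $Z$ with probability $q$ and has strength $2q$.
\end{example}

\begin{proposition}
\label{prop:pauli}
For noise $\cN$ of strength $q\le1/(2d^2)$, there is a Pauli channel $\cP$ with error probability at most $2d^2q$ such that $\epsilon(\cN)\le\epsilon(\cP)$ for every code.
\end{proposition}
\begin{IEEEproof}
By the Neumann series, $\cN_i$ is invertible and $\norm{\cN_i^{-1}-\id}_\diamond\le2q$. Let $\cD(\rho)=(1-t)\rho+t\tr(\rho)I/d$ with $t=2d^2q$. The map $\cD\cN_i^{-1}$ preserves trace and Hermiticity, and its normalized Choi matrix is at least $(t/d^2-2q)I=0$. It is thus a channel, which turns $\cN_i$ into $\cD$. Take $\cP=\cD^{\otimes n}$.
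\end{IEEEproof}

\subsection{The View of the Environment}
Write $\widehat\cN$ for a channel complementary to $\cN$. We use the following theorem of B\'eny and Oreshkov \cite{bo}.

\begin{proposition}
\label{prop:bo}
For every code and channel,
\begin{equation}
\epsilon(\cN)=1-\max_{\tau}\min_{\varphi}
f\big((\id\otimes\widehat\cN\cV)(\varphi),\varphi_R\otimes\tau\big),
\end{equation}
where $\tau$ ranges over states of the environment.
\end{proposition}

The environment of the erasure channel receives $S$ and the erased qudits, so $\widehat\cE_p(\rho)=\bigoplus_S\Pr[S]\,\rho_S$. For a Pauli channel, extend $\psi$ and $P$ to $\G^n$ by taking products. The environment then has the basis $\ket a$, $a\in\G^n$, and
\begin{equation}
\label{eq:comp}
\widehat\cP(\rho)=\sum_{a,a'}\psi(a)\psi(a')\tr(\rho P_{a'}^\dagger P_a)\,\ket a\bra{a'}.
\end{equation}

\section{The Subsampling Estimator}
\label{sec:est}

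\subsection{The Estimator and Its Use}
Fix a Pauli channel $\cP$. Let $T=\sum_{a,a'}T(a',a)\otimes\ket{a'}\bra a$ be a Hermitian operator on $R$ and the environment, with $\norm T\le1$. For a set $S$ of qudits, define
\begin{multline}
g_S=\sum_{a,a'\in\G^n}\psi(a)\psi(a')
\Big(\prod_{i:\,a_i\ne a_i'}\frac{\mathsf 1[i\in S]}{p}\Big)\\
\times T(a',a)\otimes P_{a'}^\dagger P_a .
\end{multline}
This operator is Hermitian and acts only on $R$ and the qudits in $S$. By \eqref{eq:comp}, every state $\rho$ on $RA$ satisfies
\begin{equation}
\label{eq:unbiased}
\E_S\tr(\rho g_S)=\tr\big(T(\id\otimes\widehat\cP)(\rho)\big).
\end{equation}
Although $\norm{g_S}$ may be very large, only the second moment matters.

\begin{proposition}
\label{prop:transfer}
If $\E_S\tr(\rho g_S^2)\le\Lambda^2$ for all such $T$ and $\rho$, then $\epsilon(\cP)\le3\Lambda\sqrt{\epsilon(\cE_p)}$.
\end{proposition}
\begin{IEEEproof}
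Put $\epsilon=\epsilon(\cE_p)$ and $\rho_0=\cV(\ket0\bra0)$. Given $\varphi$, let $\rho=(\id\otimes\cV)(\varphi)$ and $\rho'=\varphi_R\otimes\rho_0$. By Proposition~\ref{prop:bo}, the images of $\rho$ and $\rho'$ under $\id\otimes\widehat\cE_p$ lie within Bures distance $\sqrt{2\epsilon}$ of the same state $\varphi_R\otimes\tau$. These images are block diagonal in $S$, so $b_S=b(\rho_{RS},\rho'_{RS})$ satisfies $\E_Sb_S^2\le8\epsilon$.

Choose purifications $x,y$ of $\rho_{RS},\rho'_{RS}$ with $\norm{x-y}=b_S$. Then
\begin{align*}
|\tr((\rho-\rho')g_S)|&=|\langle x-y,g_Sx\rangle+\langle g_Sy,x-y\rangle|\\
&\le b_S(\norm{g_Sx}+\norm{g_Sy}).
\end{align*}
Average over $S$, apply the Cauchy--Schwarz inequality and \eqref{eq:unbiased}, and maximize over $T$. This gives $\norm{(\id\otimes\widehat\cP)(\rho-\rho')}_1\le2\Lambda\sqrt{8\epsilon}$. Now use Proposition~\ref{prop:bo} with the state $\widehat\cP(\rho_0)$.
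\end{IEEEproof}

\subsection{Two Orderings of the Second Moment}
Let $H=\C^{\G}$. A \emph{kernel} is a tensor $k\in H^{\otimes4}$, viewed as a function on $\G^4$. For fixed $T$ and $\rho$, set
\begin{multline}
\label{eq:Q}
Q(k)=\sum_{a_1,\dots,a_4\in\G^n}k^{\otimes n}(a_1,a_2,a_3,a_4)\\
\times\tr\big[\rho\,\big(T(a_4,a_3)T(a_2,a_1)\otimes P_{a_4}^\dagger P_{a_3}P_{a_2}^\dagger P_{a_1}\big)\big].
\end{multline}
Since the indices enter $S$ independently, $\E_S\tr(\rho g_S^2)=Q(k_0)$, where
\begin{equation}
k_0=\psi^{\otimes4}\cdot\big(1+(p^{-1}-1)\mathsf 1[a_1\ne a_2,\ a_3\ne a_4]\big).
\end{equation}
Define the phase $\omega$ on $\G^4$ by
\begin{equation}
\label{eq:omega}
P_{a_4}^\dagger P_{a_3}P_{a_2}^\dagger P_{a_1}
=\omega\cdot P_{a_2}^\dagger P_{a_1}P_{a_4}^\dagger P_{a_3}.
\end{equation}
It equals $1$ whenever $a_1=a_2$ or $a_3=a_4$.

\begin{definition}
The \emph{forward norm} $\norm k_\to$ is the infimum of $\norm w\norm M\norm v$ over factorizations
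\begin{equation}
\label{eq:fact}
k(a_1,a_2,a_3,a_4)=w(a_4)^{\mathsf T}M(a_3,a_2)v(a_1).
\end{equation}
Here $v$ and $w$ are vectors with blocks $v(a)$ and $w(a)$, and $M$ is the operator with blocks $M(a_3,a_2)$. The \emph{backward norm} is $\norm k_\leftarrow=\norm{k^\sharp}_\to$, where $k^\sharp(a_1,a_2,a_3,a_4)=k(a_3,a_4,a_1,a_2)$.
\end{definition}

These are Haagerup tensor norms. The triangle inequality follows by taking direct sums of factorizations normalized to $\norm M=1$ and $\norm v=\norm w$. In particular,
\begin{equation}
\label{eq:crude}
\norm k_\to\le\textstyle\sum_a|k(a)|\le d^4\norm k.
\end{equation}

\begin{proposition}
\label{prop:orders}
Every kernel satisfies $|Q(k)|\le\norm k_\to^n$ and $|Q(k)|\le K\norm{\omega k}_\leftarrow^n$.
\end{proposition}
\begin{IEEEproof}
The operator $\widetilde T$ with blocks $T(a',a)\otimes P_{a'}^\dagger P_a$ is conjugate to $T\otimes I$ by a controlled unitary, so it is a contraction. Given \eqref{eq:fact}, the operator whose expectation is taken in \eqref{eq:Q} equals
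\[
(w^{\mathsf T})^{\otimes n}\,\widetilde T\,M^{\otimes n}\,\widetilde T\,v^{\otimes n},
\]
with identities on the remaining factors. This proves the first bound.

For the second, let $R'$ be a copy of $R$, and let $\widetilde T'$ be $\widetilde T$ acting on $R'$ in place of $R$. The same argument shows that
\[
Y=\sum(\omega k)^{\otimes n}(a_1,a_2,a_3,a_4)\,\widetilde T(a_2,a_1)\widetilde T'(a_4,a_3)
\]
has norm at most $\norm{\omega k}_\leftarrow^n$. If $W$ swaps $R$ and $R'$, then $\tr_{R'}[W(X\otimes X')]=X'X$. By \eqref{eq:omega}, $Q(k)=\tr(\rho\tr_{R'}[WY])$, and the partial trace increases the operator norm by a factor of at most $K$.
\end{IEEEproof}

\section{Analysis of the Second Moment}
\label{sec:moment}
Let $\cP$ have error probability $q>0$, and put $s=\sqrt q$ and $r=q/p\le1$. Either ordering alone loses a term of order $r$ per qudit. Different parts of the kernel are responsible in the two orderings, which allows interpolation to reduce the loss to order $r^2$.

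\subsection{Components of a Kernel}
For $\sigma\subseteq\{1,2,3,4\}$, let $\Pi_\sigma$ project the factors of $H^{\otimes4}$ indexed by $\sigma$ onto $\psi^\perp$ and the other factors onto $\psi$. Write $h_\sigma=\Pi_\sigma h$, and abbreviate $\{2,3\}$ as $23$ and so on. The two families
\[
\fw=\{23,123,234\},\qquad \bw=\{14,124,134\}
\]
are exchanged by $\sharp$. We first identify the perturbations of $\psi^{\otimes4}$ that have little effect on the forward norm.

\begin{proposition}
\label{prop:cheap}
Let $0<t\le1$. Suppose that $\norm{h_{23}}\le1/4$, that $\norm{h_\sigma}\le t$ for $\sigma\in\{1,2,3,4,13,24,123,234\}$, and that $\norm{h_\sigma}\le\delta$ for $\sigma\in\{\emptyset,12,34,1234\}\cup\bw$. Then
\begin{equation}
\norm{\psi^{\otimes4}+h}_\to\le1+C(t^2+\delta).
\end{equation}
\end{proposition}
\begin{IEEEproof}
The factorization is given in Appendix~\ref{app:cheap}.
\end{IEEEproof}

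\begin{definition}
Let $j(\sigma)\in\{0,1,2\}$ count how many of $\sigma\cap\{1,2\}$ and $\sigma\cap\{3,4\}$ have even size. A kernel $h$ is \emph{regular} if $\norm{h_\sigma}=O(rs^{j(\sigma)})$ for every $\sigma$.
\end{definition}

Thus the components $13,14,23,24$ of a regular kernel are $O(r)$, those of odd size are $O(rs)$, and the components $\emptyset,12,34,1234$ are $O(rq)$. Only a fixed number of operations is performed below, so all implied constants depend on $d$ alone.

\begin{proposition}
\label{prop:regular}
Let $u$ be a function on $\G^4$ with $|u|=1$.
\begin{enumerate}
\item The kernels $k_0-\psi^{\otimes4}$ and $\omega k_0-\psi^{\otimes4}$ are regular.
\item If $h$ is regular, then so is $uh$.
\item If $h$ is regular and $\mathfrak A$ is $\fw$ or $\bw$, there is a regular kernel $\Gamma=\sum_{\sigma\in\mathfrak A}\Gamma_\sigma$ such that $\norm{(h-u\Gamma)_\sigma}=O(rq)$ for all $\sigma\in\mathfrak A$.
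\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The estimates are collected in Appendix~\ref{app:regular}.
\end{IEEEproof}

\subsection{Interpolation between the Orderings}
\begin{proposition}
\label{prop:moment}
If $r\le c$, then for every $\beta\in[0,1]$,
\begin{equation}
\E_S\tr(\rho g_S^2)\le K^{\beta/(1+\beta)}\exp(Cnr^{1+\beta}).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $h=k_0-\psi^{\otimes4}$ and $\tilde h=\omega k_0-\psi^{\otimes4}$. Apply the last part of Proposition~\ref{prop:regular} to $(h,\bar\omega,\bw)$ to obtain $\Gamma$, and to $(\tilde h,\omega,\fw)$ to obtain $\Phi$. Set $\mu_\sigma=c_0/r$ for $|\sigma|=2$ and $\mu_\sigma=1/s$ for $|\sigma|=3$. Here $c_0$, which depends only on $d$, is small enough that $\mu_{23}\norm{\Phi_{23}}$ and $\mu_{14}\norm{\Gamma_{14}}$ are at most $1/8$. For $r\le c_0$, all $\mu_\sigma$ are at least $1$. For complex $\theta$, define
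\begin{equation}
k_\theta=k_0+\sum_{\sigma\in\fw}(\mu_\sigma^{\theta}-1)\Phi_\sigma
+\bar\omega\sum_{\sigma\in\bw}(\mu_\sigma^{-\theta}-1)\Gamma_\sigma ,
\end{equation}
which agrees with $k_0$ at $\theta=0$.

On the line $\operatorname{Re}\theta=\beta$, write $k_\theta-\psi^{\otimes4}$ as
\begin{equation}
\label{eq:right}
(h-\bar\omega\Gamma-\Phi)+\sum_{\fw}\mu_\sigma^\theta\Phi_\sigma
+\bar\omega\sum_{\bw}\mu_\sigma^{-\theta}\Gamma_\sigma .
\end{equation}
The first term is regular, and its components in $\bw$ are $O(rq)$. The second has a $23$-component of norm at most $1/8$, and its other components, $123$ and $234$, are $O(r)$. The third has norm $O(r^{1+\beta}+rs^{1+\beta})$, which is $O(r^{1+\beta})$ because $s^{1+\beta}\le q^\beta\le r^\beta$. Since $rq\le r^2$, Proposition~\ref{prop:cheap} applies for small $r$ with $t=O(r)$ and $\delta=O(r^{1+\beta})$. Hence $\norm{k_\theta}_\to\le1+Cr^{1+\beta}$.

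On the line $\operatorname{Re}\theta=-1$, write $\omega k_\theta-\psi^{\otimes4}$ as
\[
(\tilde h-\omega\Phi-\Gamma)+\sum_{\bw}\mu_\sigma^{-\theta}\Gamma_\sigma
+\omega\sum_{\fw}\mu_\sigma^{\theta}\Phi_\sigma .
\]
After $\sharp$ is applied, these three terms obey the estimates for \eqref{eq:right} with $\beta=1$. Hence $\norm{\omega k_\theta}_\leftarrow\le1+Cr^2$.

The function $\theta\mapsto Q(k_\theta)$ is entire and is bounded on the strip between the two lines. By Proposition~\ref{prop:orders}, its modulus is at most $\exp(Cnr^{1+\beta})$ on the first line and $K\exp(Cnr^2)$ on the second. Hadamard's three-lines theorem at $\theta=0$ gives these bounds the weights $1/(1+\beta)$ and $\beta/(1+\beta)$, which proves the claim.
\end{IEEEproof}

\subsection{Comparison of Errors with Erasures}
Propositions~\ref{prop:pauli}, \ref{prop:transfer} and \ref{prop:moment} together give the main inequality.

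\begin{theorem}
\label{thm:main}
There are $c,C>0$, depending only on $d$, with the following property. For every code of length $n$ and dimension $K$, every $p\in(0,1)$, every noise $\cN$ of strength $q\le cp$, and every $\beta\in[0,1]$,
\begin{equation}
\epsilon(\cN)\le3K^{\frac{\beta}{2+2\beta}}
\exp\big(Cn(q/p)^{1+\beta}\big)\sqrt{\epsilon(\cE_p)}.
\end{equation}
In particular,
\begin{equation}
\label{eq:main}
\epsilon(\cN)\le3K^{1/4}\exp(Cnq^2/p^2)\sqrt{\epsilon(\cE_p)}.
\end{equation}
\end{theorem}

For fixed $K$ and $p$, the loss in \eqref{eq:main} stays bounded when $q=O(n^{-1/2})$, although on the order of $\sqrt n$ errors may then occur.

\section{Codes That Correct Erasures but Not Errors}
\label{sec:conv}
We now show that the exponent $nq^2$ is nearly optimal. Throughout this section $d=2$ and $p\in(0,1/2)$ is fixed. Put $\kappa=1/2-p$ and $p'=p+\kappa/2$, so that $1-2p'=\kappa$. Label basis states by their $Z$-eigenvalues $x_i=\pm1$. By \eqref{eq:comp}, the environment of dephasing receives $\sum_x\bra x\rho\ket x\,\ket{\chi_x}\bra{\chi_x}$, where
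\begin{equation}
\ket{\chi_x}=\bigotimes_i\big(\sqrt{1-q}\,\ket0+x_i\sqrt q\,\ket1\big).
\end{equation}
We seek two distributions of $x$ that can be told apart from $\ket{\chi_x}$ but not from the \emph{view} $(S,x_S)$.

\subsection{The Inner and Outer Distributions}
If a block of $x$ has sum zero, one measurement outcome on the corresponding block of $\ket{\chi_x}$ is impossible. A few unbalanced blocks can therefore be detected among any number of balanced ones. In the view, by contrast, they are hidden by sampling fluctuations.

\begin{proposition}
\label{prop:inner}
For $0<q\le c_p$ there are $\ell\le C_pq^{-2}\ln(1/q)$ and distributions $\lambda_0,\lambda_1$ on $\{\pm1\}^\ell$ such that
\begin{enumerate}
\item their views are within total variation distance $1/50$;
\item one measurement on $\ket{\chi_x}$ returns $j$ with probability at least $99/100$ when $x\sim\lambda_j$, for $j=0,1$.
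\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The distributions are constructed in Appendix~\ref{app:inner}.
\end{IEEEproof}

\begin{proposition}
\label{prop:outer}
For every $m$ above an absolute constant, there are distributions $\nu_0,\nu_1$ on $\{\pm1\}^{m\ell}$ for which the same two statements hold with distance $e^{-m/100}$ and success probability $999/1000$.
\end{proposition}
\begin{IEEEproof}
Choose binary linear codes $\mathcal C_0\subset\mathcal C_1$ of length $m$ and dimensions $\lfloor m/2\rfloor$ and $\lfloor m/2\rfloor+1$, such that $\mathcal C_1$ and $\mathcal C_0^\perp$ have distance at least $m/10$. A random pair works for large $m$, since the binary entropy of $1/10$ is below $1/2$. To sample $\nu_j$, draw $z$ uniformly from $\mathcal C_0$ if $j=0$ and from $\mathcal C_1\setminus\mathcal C_0$ if $j=1$. Then draw $m$ segments independently, the $i$th from $\lambda_{z_i}$.

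As in \cite{ddf}, the view of segment $i$ can be generated without consulting $z_i$ with probability $49/50$. By Hoeffding's inequality, fewer than $m/10$ bits of $z$ are consulted, except with probability $e^{-m/100}$. Any such set of bits is uniform for both values of $j$, which proves the first statement.

Measuring each segment recovers $z$ with independent errors of probability at most $1/100$. For large $m$, fewer than $m/20$ errors occur with probability at least $999/1000$. Decoding $\mathcal C_1$ then gives $z$, and hence $j$.
\end{IEEEproof}

\subsection{Code Construction}
Let $N=m\ell$ and $N'=\lceil2(N+1)/\kappa\rceil$. We need an auxiliary stabilizer encoding $U$ of $N+1$ qubits into $N'$ qubits. Call a set $S'$ of its qubits \emph{good} if no nonidentity Pauli operator supported on $S'$ commutes with the stabilizer. For good $S'$ and basis states $y,y'$, the marginal of $U\ket y\bra{y'}U^\dagger$ on $S'$ is $\mathsf 1[y=y']\,2^{-|S'|}I$.

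As in \cite{bds}, take the stabilizer at random. A set of size at most $p'N'$ fails to be good with probability at most $4^{p'N'}2^{-(N'-N-1)}\le2^{-N}$. The erased set is larger than $p'N'$ with probability at most $e^{-\kappa^2N'/2}\le e^{-\kappa N}$. We may thus fix $U$ so that the erased set is good except with probability $2e^{-\kappa N}$. The code is
\begin{equation}
\label{eq:code}
V\ket j=\sum_x\sqrt{\nu_j(x)}\,\ket x\otimes U\ket{x,j},\qquad j=0,1.
\end{equation}

\begin{theorem}
\label{thm:conv}
If $0<q\le c_p$ and $nq^2\ge C_p\ln(1/q)$, there is a code with $K=2$ on $n$ qubits such that
\begin{equation}
\epsilon(\cE_p)\le\exp\Big(-\frac{c_p\,nq^2}{\ln(1/q)}\Big),
\qquad \epsilon(\cZ_q)\ge\frac14 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Consider \eqref{eq:code}, and let $S$ and $S'$ be the erased sets in its two registers. When $S'$ is good, the marginal of $V\ket j\bra{j'}V^\dagger$ on the erased qubits vanishes for $j\ne j'$. For $j=j'$, it is the classical law of $x_S$ under $\nu_j$, tensored with a maximally mixed state. Use Proposition~\ref{prop:bo} with $\tau=\widehat\cE_p\cV(\ket0\bra0)$, and bound $1-f$ by the trace distance. This gives
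\[
\epsilon(\cE_p)\le e^{-m/100}+2e^{-\kappa N}.
\]

Under dephasing with input $\ket j$, the environment of the first register holds $\ket{\chi_x}$ with $x\sim\nu_j$. For any state $\tau$, some outcome $j$ of the measurement in Proposition~\ref{prop:outer} has probability at most $1/2$. Since measurement cannot decrease fidelity,
\[
f\big(\widehat\cZ_q\cV(\ket j\bra j),\tau\big)\le\sqrt{1/2}+\sqrt{1/1000}<3/4 .
\]
Hence $\epsilon(\cZ_q)\ge1/4$ by Proposition~\ref{prop:bo}.

The length $N+N'$ is at most $C_pmq^{-2}\ln(1/q)$. Take the largest $m$ for which this bound is at most $n$, and pad with qubits in a fixed state.
\end{IEEEproof}

\begin{remark}
\label{rem:dep}
Following $\cZ_q$ by independent $X$ and $Y$ errors of probability $q$ gives depolarizing noise with error probability $3q(1-q)$. These codes therefore fail under that noise as well, and under all stronger dephasing or depolarizing noise.
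\end{remark}

\subsection{Application to Error Rates and Thresholds}
A family of codes of unbounded length has a \emph{positive error threshold} if, for some $q>0$, its infidelity tends to zero under all noise of strength $q$.

\begin{theorem}
\label{thm:law}
Fix $p\in(0,1/2)$ and consider codes on qubits.
\begin{enumerate}
\item Let $1\le L\le c_pn$. Every code with $K\le e^L$ and $\epsilon(\cE_p)\le e^{-L}$ has $\epsilon(\cN)\le3e^{-L/8}$ under all noise of strength $cp\sqrt{L/n}$. Some code with $K=2$ and $\epsilon(\cE_p)\le e^{-L}$ has $\epsilon(\cZ_q)\ge1/4$ at $q=C_p\sqrt{(L/n)\ln(n/L)}$.
\item Let $L_n\ge1$. The condition $\epsilon(\cE_p)\le e^{-L_n}$ implies a positive error threshold for every family of codes, of any dimensions, if and only if $\liminf_nL_n/n>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{Direct part}: In 1), $K^{1/4}\sqrt{\epsilon(\cE_p)}\le e^{-L/4}$, and the exponential in \eqref{eq:main} is at most $e^{L/8}$ for small $c$. In 2), Theorem~\ref{thm:main} with $\beta=0$ gives $\epsilon(\cN)\le3\exp(Cnq/p-L_n/2)$, which tends to zero for a small fixed $q$.

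\emph{Converse part}: The value of $q$ in 1) is at least $\sqrt{L/n}$, so $nq^2/\ln(1/q)\ge2C_p^2L$. Theorem~\ref{thm:conv} gives the required code once $C_p$ is large and $L/n$ is small. For 2), take these codes along a subsequence with $L_n/n\to0$. They fail at error probabilities tending to zero.
\end{IEEEproof}

Finally, apply Theorem~\ref{thm:conv} along a sequence with $p\uparrow1/2$, $q\downarrow0$ and $n$ growing sufficiently fast. The resulting family has vanishing infidelity at every erasure rate below $1/2$. By Remark~\ref{rem:dep}, its dephasing and depolarizing thresholds are zero.

\section{Conclusion and Future Work}
\label{sec:concl}
We have compared random errors with random erasures for arbitrary quantum codes. In bounded dimension, an erasure infidelity $e^{-L}$ guarantees the correction of on the order of $\sqrt{nL}$ random errors, and no general guarantee can exceed this by more than a factor of order $\sqrt{\ln(n/L)}$. In arbitrary dimension, an exponentially small erasure infidelity is exactly the condition that forces an error threshold.

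Three questions remain. The logarithmic gap in Theorem~\ref{thm:law} comes from the block length in Proposition~\ref{prop:inner}, and we do not know whether it can be closed. The optimal dependence on $K$ for codes of large dimension is not determined here. Lastly, Proposition~\ref{prop:bo} only asserts that a recovery channel exists, and it would be useful to turn an efficient erasure decoder into an efficient decoder for errors.

\appendices
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:cheap}}
\label{app:cheap}
Write $h_1=x\otimes\psi^{\otimes3}$ and $h_4=\psi^{\otimes3}\otimes y$. For $\sigma=2,3,23$, write $h_\sigma=\psi\otimes X_\sigma\otimes\psi$, and let $X=X_2+X_3+X_{23}$. Define $J,J'\in H^{\otimes3}$ by
\begin{align*}
J\otimes\psi&=h_{13}+h_{123}-x\otimes X_{23}\otimes\psi,\\
\psi\otimes J'&=h_{24}+h_{234}-\psi\otimes X_{23}\otimes y .
\end{align*}
Both have norm at most $3t$. Moreover, $J(a_1,a_2,a_3)$ is orthogonal to $\psi$ in the variable $a_3$, and $J'(a_2,a_3,a_4)$ is orthogonal to $\psi$ in $a_2$. Let
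\begin{multline*}
k'=(\psi+x)\otimes(\psi\otimes\psi+X)\otimes(\psi+y)\\
+J\otimes(\psi+y)+(\psi+x)\otimes J'.
\end{multline*}
On expanding, the terms $x\otimes X_{23}\otimes\psi$ and $\psi\otimes X_{23}\otimes y$ cancel. What remains consists of $\psi^{\otimes4}$, the component $h_{23}$, the eight components bounded by $t$, and products containing two factors of size $O(t)$. Thus $\norm{\psi^{\otimes4}+h-k'}=O(t^2+\delta)$, and by \eqref{eq:crude} it suffices to show $\norm{k'}_\to\le1+O(t^2)$.

Put $\alpha=24t$, and let $e_a$ be the standard basis of $H$. Then $k'$ has the factorization \eqref{eq:fact} through $\C\oplus H$, with
\begin{align*}
v(a)&=(\psi(a)+x(a))\oplus\alpha e_a,\\
w(a)&=(\psi(a)+y(a))\oplus\alpha e_a,
\end{align*}
and with $M(a_3,a_2)$ equal to
\[
\begin{pmatrix}
\psi(a_2)\psi(a_3)+X(a_2,a_3)&\alpha^{-1}J(\cdot,a_2,a_3)^{\mathsf T}\\
\alpha^{-1}J'(a_2,a_3,\cdot)&0
\end{pmatrix}.
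\]
Since $x,y\perp\psi$, both $\norm v^2$ and $\norm w^2$ are at most $1+t^2+d^2\alpha^2$.

Split the domain and range of $M$ into the span of $\xi=\psi\otimes(1\oplus0)$ and its orthogonal complement. The $(\xi,\xi)$ entry is $1$. By the orthogonality properties of $J$ and $J'$, the two off-diagonal blocks come only from $X_2$ and $X_3$, so they have norm at most $t$. The last block has norm at most $\norm{X_{23}}+(\norm J+\norm{J'})/\alpha\le1/2$. Consequently,
\[
\norm M\le\left\lVert\begin{pmatrix}1&t\\ t&1/2\end{pmatrix}\right\rVert\le1+2t^2,
\]
and $\norm w\norm M\norm v\le1+O(t^2)$. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:regular}}
\label{app:regular}
1) Both kernels equal $\psi^{\otimes4}$ times a function that is bounded by $2/p$ and vanishes unless $a_1\ne a_2$ and $a_3\ne a_4$. The vector $\psi(a)e_a$ has a component of norm
\begin{equation}
\label{eq:leak}
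\psi(a)\sqrt{1-\psi(a)^2}\le s
\end{equation}
in $\psi^\perp$. Its component along $\psi$ has norm $\psi(a)^2$, which is at most $s^2$ if $a\ne0$. When $a_1\ne a_2$, one of the two is nonzero. Hence the components of $\psi(a_1)e_{a_1}\otimes\psi(a_2)e_{a_2}$ with zero, one and two factors in $\psi^\perp$ have norms at most $s^2$, $s$ and $s^2$. The same holds for $a_3,a_4$. Summing over $\G^4$ bounds the $\sigma$-component by $O(s^{2+j(\sigma)}/p)=O(rs^{j(\sigma)})$.

2) As a multiplication operator, $u=\sum_au(a)\bigotimes_{i=1}^4e_{a_i}e_{a_i}^{\mathsf T}$. The blocks of $e_ae_a^{\mathsf T}$ between $\psi$ and $\psi^\perp$ have the norm \eqref{eq:leak}, so
\begin{equation}
\label{eq:mix}
\norm{\Pi_\sigma u\Pi_{\sigma'}}=O(s^{|\sigma\triangle\sigma'|}).
\end{equation}
Since $j(\sigma)\le j(\sigma')+|\sigma\triangle\sigma'|$, regularity is preserved.

3) By the symmetry $\sharp$, we may take $\mathfrak A=\bw$. From \eqref{eq:mix},
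\begin{equation}
\label{eq:inv}
\norm{\Pi_\sigma-\Pi_\sigma u\Pi_\sigma\bar u\Pi_\sigma}
=\norm{\Pi_\sigma u(I-\Pi_\sigma)\bar u\Pi_\sigma}=O(q).
\end{equation}
First set $\Gamma_{14}=\Pi_{14}\bar uh_{14}$, which is $O(r)$. The kernel $h'=h-u\Gamma_{14}$ is regular, and $\norm{h'_{14}}=O(rq)$ by \eqref{eq:inv}. Next, for $\sigma=124,134$, set $\Gamma_\sigma=\Pi_\sigma\bar uh'_\sigma$, which is $O(rs)$. By \eqref{eq:inv}, subtracting $u\Gamma_\sigma$ reduces the $\sigma$-component to $O(rsq)$. By \eqref{eq:mix}, it changes each other component by $O(rs^2)=O(rq)$. The sum of the three kernels $\Gamma_\sigma$ is therefore as required. \hfill\IEEEQED

\subsection{Proof of Proposition~\ref{prop:inner}}
\label{app:inner}
Let $\eta=1/100$, and set
\[
D=\Big\lceil\frac{2\ln(1/q)}{\kappa^2}\Big\rceil,\quad
B=\Big\lceil\frac{50}{\kappa^4\eta^2q^2}\Big\rceil,\quad
\gamma=\frac{5D}{qB}.
\]
For small $q$ we have $5Dq\le\eta$, and hence $\gamma\le1$. The string $x$ consists of $B$ independent blocks of length $2D$, so $\ell=2DB$. A \emph{balanced} block is uniform among strings of sum $0$, and a \emph{defective} block is uniform among strings of sum $\pm2$. Under $\lambda_0$ every block is balanced. Under $\lambda_1$ each block is defective with probability $\gamma$ and balanced otherwise.

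\emph{The measurement}: On each block of $\ket{\chi_x}$, test for the uniform superposition of the $2D$ basis states of Hamming weight one. Return $1$ if any test succeeds. A test succeeds with probability
\[
\frac{q(1-q)^{2D-1}}{2D}\Big(\sum_ix_i\Big)^2,
\]
the sum being over that block. This is zero for a balanced block and at least $q/D$ for a defective one. The answer is thus always correct under $\lambda_0$. Under $\lambda_1$ it is wrong with probability at most $e^{-B\gamma q/D}=e^{-5}<\eta$.

\emph{The view}: Call a block \emph{exposed} if $S$ contains more than $2p'D=(1-\kappa)D$ of its positions. By Hoeffding's inequality this has probability at most $e^{-\kappa^2D}\le q^2$. Replacing all exposed defective blocks by balanced ones changes the view under $\lambda_1$ with probability at most $B\gamma q^2=5Dq\le\eta$.

Now fix $S$ and a block that is not exposed. Suppose its observed part has $n_+$ plus signs and $n_-$ minus signs. The likelihood ratio of sum $\pm2$ against sum $0$ is
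\[
Y_\pm=\frac{(D+1)(D-n_\mp)}{D(D+1-n_\pm)} .
\]
The ratio for a defective block is $Y=(Y_++Y_-)/2$, and
\begin{multline*}
2(Y-1)=\frac{(n_+-n_-)^2}{(D+1-n_+)(D+1-n_-)}\\
-\frac{n_-}{D(D+1-n_+)}-\frac{n_+}{D(D+1-n_-)} .
\end{multline*}
Since $n_++n_-\le(1-\kappa)D$, it follows that
\[
|Y-1|\le\frac{(n_+-n_-)^2+D}{2\kappa^2D^2}.
\]
In a balanced block the observed signs are sampled without replacement. A convex function of their sum has expectation no larger than under sampling with replacement \cite[Theorem~4]{hoeffding}. Thus $\E(n_+-n_-)^2\le D$ and $\E(n_+-n_-)^4\le3D^2$, which give $\E(Y-1)^2\le2/(\kappa^4D^2)$.

The blocks are independent given $S$. The $\chi^2$-divergence of the modified view from the view under $\lambda_0$ is therefore at most
\[
\Big(1+\frac{2\gamma^2}{\kappa^4D^2}\Big)^B-1
\le\exp\Big(\frac{50}{\kappa^4q^2B}\Big)-1\le e^{\eta^2}-1 .
\]
The two original views are within total variation distance $\eta+\frac12\sqrt{e^{\eta^2}-1}\le2\eta$. \hfill\IEEEQED

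\end{document}
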